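\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\Rdb}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Right ideals with contractive approximate identities]{Banach algebras whose right ideals have contractive approximate identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every closed right ideal of a $C^*$-algebra has a left contractive approximate identity. We prove converses to this fact. If a unital Banach algebra has this property, and its identity is a sum of $n \geq 3$ orthogonal full idempotents, then it is a $C^*$-algebra in a norm within a factor $\frac{n}{n-1}$ of the given one. No involution or Hilbert space is assumed, and the constant is sharp. This is a noncommutative form of the Kakutani--Bohnenblust characterization of Hilbert space, and it yields a new characterization of unital $C^*$-algebras among Banach algebras. For operator algebras no idempotents are needed: we prove a conjecture of Almus, Blecher and Sharma for every operator algebra which has no domain of dimension greater than one as a quotient.
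\end{abstract}

\maketitle

\section{Introduction}

An {\em r-ideal} in a Banach algebra is a closed right ideal which has a left contractive approximate identity (left cai). It is a basic fact, going back to Segal \cite{Seg}, that in a $C^*$-algebra all closed right ideals are r-ideals.

For an {\em operator algebra}, that is, a norm closed algebra of Hilbert space operators, the r-ideals are the ideals to which $C^*$-algebraic methods apply. They correspond to hereditary subalgebras and to open projections \cite{BHN}, and they are generated by elements which are positive in the sense of Blecher and Read \cite{BRI,BRIII}. One would like to know when this theory captures all the closed right ideals. Almus, Blecher and Sharma \cite[Section 5]{ABS} asked whether an approximately unital operator algebra must be a $C^*$-algebra if all its closed right ideals are r-ideals, perhaps assuming the same on the left. This is recorded as a conjecture in \cite[Section 5]{ABR}. The positive results that we know of concern semiprime algebras with dense socle \cite{ABS}, and semisimple `nc-discrete' algebras \cite[Proposition 5.16]{ABR}. In both cases the algebra turns out to be a $C^*$-algebra of compact operators.

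The question makes sense for every Banach algebra, and there it is of a different nature, since no adjoint is available. Consider the algebra $B(E)$ for a finite dimensional normed space $E$. All its right ideals are r-ideals iff every subspace of $E$ is the range of a contractive idempotent. If $\dim E \geq 3$, this forces $E$ to be a Hilbert space, by the theorem of Kakutani \cite{Kak} and, for complex scalars, Bohnenblust \cite{Boh}.

Our main result, Theorem \ref{main}, extends this from $B(E)$ to Banach algebras in general. Call an idempotent {\em full} if it lies in no proper two-sided ideal. We prove that {\em if every closed right ideal of a unital Banach algebra $A$ is an r-ideal, and $1$ is the sum of $n \geq 3$ orthogonal full idempotents, then $A$ is a $C^*$-algebra in a norm satisfying}
$$\Vert a \Vert_* \leq \Vert a \Vert \leq \frac{n}{n-1} \, \Vert a \Vert_* , \qquad a \in A .$$
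The constant is best possible, the statement fails for $n = 2$, and bounded approximate identities do not suffice. It follows that a unital Banach algebra $B$ is a $C^*$-algebra iff $M_3(B)$ has a compatible norm in which all closed right ideals are r-ideals. It also follows that a properly infinite Banach algebra whose closed right ideals are r-ideals is a $C^*$-algebra in its own norm. The proof uses only the right ideals $eA$, with $e$ idempotent. (In an operator algebra every algebraically finitely generated r-ideal is of this form \cite[Section 5]{BRIII}.)

Since $A$ need have no minimal idempotents, there is no three dimensional space to which the classical theorem could be applied. In Section 2 we show instead, using Liouville's theorem, that suitable right ideals are generated by a {\em unique} contractive idempotent. This gives a notion of orthogonal complement. In Section 3 we show that it is given by a real linear map. The idea of passing from orthogonality to a linear map by projective geometry is classical \cite{BvN,KM}, and has been used for Kakutani's theorem too (see e.g.\ \cite{IMN}). In Section 4 we multiply contractive idempotents around small closed curves. The second order terms supply enough hermitian elements for the Vidav--Palmer theorem to apply, and the main theorem follows.

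In Section 5 we return to operator algebras, and drop all hypotheses about idempotents. If every closed right ideal is an r-ideal, then the closed ideal generated by the square-zero elements is a $C^*$-algebra (Theorem \ref{nil}). We deduce that the $C^*$-algebras are exactly the operator algebras which satisfy the left and right conditions of \cite{ABS} and have no domain of dimension greater than one as a quotient (Theorem \ref{abs}). This reduces the two-sided form of the conjecture to algebras without zero divisors. We do not settle that case.

We end the introduction by fixing notation. Scalars are complex. In Sections 2--4, and in the rest of this section, $A$ is a Banach algebra with an identity of norm $1$. For $x \in A$ we call $xA = \{ xa : a \in A \}$ the {\em range} of $x$, and we put $\ker x = \{ y \in A : xy = 0 \}$. For idempotents we write $e \approx f$ if $eA = fA$, or equivalently if $ef = f$ and $fe = e$. In this case $f = geg^{-1}$ for $g = 1 + e - f$. Idempotents are {\em orthogonal} if $ef = fe = 0$. The word {\em projection} is reserved for selfadjoint idempotents.

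An idempotent $e$ is full iff $1$ is a finite sum $\sum_\nu a_\nu e c_\nu$. This depends only on the isomorphism class of the right module $eA$. An {\em $n$-frame} is a family of $n$ mutually orthogonal full idempotents with sum $1$, and a {\em frame} is a $3$-frame. A {\em line} is a member of a frame, and a {\em plane} is the sum of two members of a frame. An idempotent similar to a line or a plane is again one.

We will use the following facts about a unital Banach algebra $B$ (see \cite[Sections 10 and 38]{BD}). The {\em states} of $B$, namely the functionals with $\Vert \varphi \Vert = \varphi(1) = 1$, separate points. An element on which no state vanishes is invertible. Write ${\rm Her}(B)$ for the {\em hermitian} elements, those on which all states are real. The Vidav--Palmer theorem says that if $B = {\rm Her}(B) + i \, {\rm Her}(B)$, then $B$ with its given norm is a $C^*$-algebra whose selfadjoint part is ${\rm Her}(B)$. Finally, the unit ball of a unital $C^*$-algebra is the closed convex hull of the elements $e^{ih}$ with $h = h^*$ \cite{Pal}. Note that $pAp$ is a unital Banach algebra whenever $p$ is an idempotent of norm $1$.

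We say that $A$ has {\em property} (P) if for every idempotent $e \in A$ and every $\epsilon > 0$ there is an idempotent $f \approx e$ with $\Vert f \Vert \leq 1 + \epsilon$. If one can always take $\epsilon = 0$ we say that $A$ has {\em property} (P$_0$).

\begin{lemma} \label{prel}
\begin{itemize}
\item [(1)] If $eA$ is an r-ideal for every idempotent $e \in A$, then $A$ has {\rm (P)}.
\item [(2)] If $A$ has {\rm (P)}, then $A_\infty = \ell^\infty(A)/c_0(A)$ has {\rm (P$_0$)}.
\end{itemize}
\end{lemma}

\begin{proof} (1) \ Let $(u_t)$ be a left cai for $eA$. Then $f_t = e + u_t(1-e)$ is an idempotent, $f_t \approx e$, and $f_t - u_t = e - u_t e \to 0$.

(2) \ An idempotent in $A_\infty$ is represented by a bounded sequence with $x_n^2 - x_n \to 0$. For large $n$ the binomial series defines
$$e_n = \tfrac{1}{2} + (x_n - \tfrac{1}{2}) \, (1 + 4(x_n^2 - x_n))^{-\frac{1}{2}} .$$
These are idempotents, and $e_n - x_n \to 0$. Choose $f_n \approx e_n$ with $\Vert f_n \Vert \leq 1 + \frac{1}{n}$. The class of $(f_n)$ is the required contractive idempotent.
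\end{proof}

\section{Uniqueness of contractive idempotents}

A subspace of a Banach space may be the range of many contractive idempotents, if the norm is not smooth. We will show that under (P) this does not happen for lines and planes. The only smoothness that we use is that a convex function on $\Rdb^N$ is differentiable on a dense set.

\begin{lemma} \label{orth} Suppose that $A$ has {\rm (P$_0$)}. Let $f = d + d'$, where $d, d'$ are orthogonal idempotents and $d'$ is full. Let $p, p'$ be contractive idempotents with range $fA$, and put $s = p - p'$. Then
$$\Vert y + s z y \Vert \geq \Vert y \Vert , \qquad y \in dA, \; z \in A .$$
\end{lemma}

\begin{proof} Note that $sf = 0$. Suppose that $v, x \in fA$ and $m \in (1-f)Af$ are such that $mv = 0$, and such that the function $\epsilon \mapsto \Vert v + \epsilon x \Vert$ on $\Rdb$ is differentiable at $0$. Let $\varphi$ be a contractive functional on $A$ with $\varphi(v) = \Vert v \Vert$. Claim: $\varphi(smx) = 0$.

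For $\lambda \in \Cdb$ the element $f + \lambda m$ is idempotent. Choose a contractive idempotent $p_\lambda \approx f + \lambda m$. Its range contains $v$ and $x + \lambda m x$. Thus
$$p_\lambda v = v , \qquad p_\lambda x = x + \lambda u_\lambda , \qquad \text{where} \; u_\lambda = mx - p_\lambda m x .$$
The average of $p \, p_\lambda (v + \epsilon x)$ and $p' p_\lambda (v - \epsilon x)$ is $v + \frac{1}{2} \epsilon \lambda s u_\lambda$. Hence
$$\Vert v + \tfrac{1}{2} \epsilon \lambda s u_\lambda \Vert \leq \tfrac{1}{2} (\Vert v + \epsilon x \Vert + \Vert v - \epsilon x \Vert) = \Vert v \Vert + o(\epsilon) .$$
Applying $\varphi$ and letting $\epsilon \to 0^+$, we get $\re (\lambda \varphi(s u_\lambda)) \leq 0$. On the other hand, $s p_\lambda = s (f + \lambda m) p_\lambda = \lambda s m p_\lambda$, so that $s u_\lambda \to smx$ as $\lambda \to 0$. Since $\lambda$ may tend to $0$ along any ray, the Claim follows.

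Now fix $y \in dA$ and $z \in A$, and write $1 = \sum_{\nu = 1}^N a_\nu d' c_\nu$. Put
$$m_\nu = (1-f) a_\nu d' , \qquad b_\nu = d' c_\nu z d , \qquad x_\nu = b_\nu y .$$
Then $\sum_\nu s m_\nu x_\nu = s(1-f)zy = szy$. Let $t \in \Rdb^N$ be a point of differentiability of the convex function $t \mapsto \Vert y + \sum_\nu t_\nu x_\nu \Vert$. Put $b = \sum_\nu t_\nu b_\nu$ and $v = (1+b)y$. Since $b \in d'Ad$, we have $b^2 = 0$ and $b x_\nu = 0$. So the element $m = m_\nu (1-b)$ of $(1-f)Af$ satisfies $mv = m_\nu y = 0$ and $m x_\nu = m_\nu x_\nu$. By the Claim, a functional $\varphi$ norming $v$ vanishes on each $s m_\nu x_\nu$, and hence on $szy$. Therefore $\Vert v + szy \Vert \geq \Vert v \Vert$. Now let $t \to 0$ through points of differentiability.
\end{proof}

\begin{lemma} \label{uplane} If $A$ has {\rm (P$_0$)} and $f$ is a plane, then there is only one contractive idempotent with range $fA$.
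\end{lemma}

\begin{proof} Write $f = e_1 + e_2$ for a frame $(e_1, e_2, e_3)$, and let $s = p - p'$ be the difference of two such idempotents. Fix $z \in A$. The element $T = szf$ lies in $fAf$, so $g_\lambda = \exp(\lambda T)$ commutes with $f$ for $\lambda \in \Cdb$. Apply Lemma \ref{orth} with $d = g_\lambda e_1 g_\lambda^{-1}$ and $d' = g_\lambda e_2 g_\lambda^{-1}$, to the element $y_\lambda = g_\lambda e_1 \in dA$. This gives
$$\Vert y_\lambda + \mu T y_\lambda \Vert \geq \Vert y_\lambda \Vert , \qquad \lambda, \mu \in \Cdb .$$
Now $y_{\lambda + \mu} = y_\lambda + \mu T y_\lambda + O(|\mu|^2)$, uniformly on bounded sets. So on each disk there is a constant $C$ with $\Vert y_{\lambda'} \Vert \geq \Vert y_\lambda \Vert - C |\lambda - \lambda'|^2$. As $\lambda$ and $\lambda'$ may be interchanged, $\Vert y_\lambda \Vert$ is constant. By Liouville's theorem $y_\lambda$ is constant, and so $s z e_1 = T e_1 = 0$. Since $z$ is arbitrary and $e_1$ is full, $s = 0$.
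\end{proof}

\begin{theorem} \label{uniq} Suppose that $A$ has {\rm (P)}.
\begin{itemize}
\item [(1)] For each line or plane $e$ there is a unique contractive idempotent $[e] \approx e$.
\item [(2)] The map $e \mapsto [e]$ is continuous on the set of lines, and on the set of planes.
\item [(3)] If $(e_1, e_2, e_3)$ is a frame, and $q = [e_1]$, $p = [e_1 + e_2]$, then $qp = pq = q$, and $(q, p-q, 1-p)$ is a frame.
\end{itemize}
\end{theorem}

\begin{proof} First let $e$ be a plane. Then $e$ is also a plane in $A_\infty$, where uniqueness holds by Lemmas \ref{prel} and \ref{uplane}. Choose $f_n \approx e$ with $\Vert f_n \Vert \leq 1 + \frac{1}{n}$. Any two subsequences of $(f_n)$ define contractive idempotents with range $eA_\infty$, hence the same element of $A_\infty$. So $(f_n)$ is Cauchy, and its limit $[e]$ is as in (1). If planes $e^{(n)}$ converge to $e$, then the class of $([e^{(n)}])$ is a contractive idempotent with range $eA_\infty$. Thus $[e^{(n)}] \to [e]$. This proves (1) and (2) for planes.

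Next let $(e_1, e_2, e_3)$ be a frame, let $p = [e_1 + e_2]$, and let $q$ be any contractive idempotent with $q \approx e_1$. Clearly $pq = q$. Fix $a \in A$ and put $m = (1-p)ap$. Then $p + \lambda m = (1 + \lambda m) p (1 + \lambda m)^{-1}$ is a plane, and $p_\lambda = [p + \lambda m] \to p$ as $\lambda \to 0$. Since $pm = 0$,
$$\Vert p + \lambda m \Vert = \Vert p_\lambda (p + \lambda m) \Vert \leq 1 + |\lambda| \, \Vert p_\lambda m \Vert = 1 + o(|\lambda|) .$$
Multiplying on both sides by $q$ gives $\Vert q + \lambda qmq \Vert \leq 1 + o(|\lambda|)$. So every state of $qAq$ vanishes on $qmq$, and $q(1-p)aq = qmq = 0$. Since $q$ is full, $qp = q$. Hence $q$, $p-q$ and $1-p$ are orthogonal idempotents. Their ranges are isomorphic to $e_1A$, $pA/qA \cong e_2 A$, and $A/pA \cong e_3 A$. So they form a frame.

Put $p' = [q + (1-p)]$. Its range is $e_1 A + (1-p)A$, so $p'$ does not depend on the choice of $q$. The last paragraph, applied to the frame $(q, 1-p, p-q)$, shows that $qp' = q$. Now
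$$A = e_1 A + (1-p)A + (1-p')A ,$$
and left multiplication by $q$ is the identity on the first summand and zero on the other two. Thus there is at most one such $q$. This holds in $A_\infty$ too, so the argument of the first paragraph gives (1) and (2) for lines. We proved (3) on the way.
\end{proof}

\section{Linearity of orthogonal complements} \label{lin}

Throughout this section $A$ has (P). We think of $\ker [e]$ as the orthogonal complement of $eA$, and we will compute how it depends on $e$.

Call a frame $(e_1, e_2, e_3)$ {\em adapted} if $e_1$ and $e_1 + e_2$ are contractive. Theorem \ref{uniq} (3) produces an adapted frame from any frame. Fix an adapted frame, and write
$$A_{jk} = e_j A e_k , \qquad q_j = [e_j] , \qquad G = q_1 + q_2 + q_3 .$$
Then $e_j G = q_j$ and $e_j G e_j = e_j$. Also $q_1 = e_1$, and $q_2 e_3 = 0$ by Theorem \ref{uniq} (3). So $e_j G e_k = 0$ for $j < k$; that is, $G$ is lower triangular with identity diagonal. Hence $G$ is invertible, and its compression to any corner $(e_j + e_k) A (e_j + e_k)$, $j \neq k$, is invertible there. Below $j, k, l$ are always $1, 2, 3$ in some order, and `small' means of norm less than some positive constant depending only on $A$ and the frame.

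If $m \in (1-e_j) A e_j$ then $x = e_j + m$ is a line, and $[x] = x e_j [x]$. The element $r = e_j [x] G^{-1}$ depends continuously on $m$, and equals $e_j$ when $m = 0$. So for small $m$ we may define
$$\sigma(m) = (r e_j)^{-1} \, r \, (1 - e_j) \in e_j A (1 - e_j) ,$$
the inverse being taken in $A_{jj}$. We use the same letter $\sigma$ for all three values of $j$. It is continuous, and $\sigma(0) = 0$. The element $w = (e_j + \sigma(m)) G$ equals $(r e_j)^{-1} e_j [x]$, so that $wx = (r e_j)^{-1}$. Thus
\begin{equation} \label{form}
[x] = x \, (wx)^{-1} \, w , \qquad \text{where} \; x = e_j + m , \; \; w = (e_j + \sigma(m)) G .
\end{equation}
In particular, for $v \in A$,
\begin{equation} \label{kern}
G^{-1} v \in \ker [e_j + m] \quad \text{iff} \quad (e_j + \sigma(m)) v = 0 .
\end{equation}

\begin{lemma} \label{coll} Let $x = e_j + m$ and $x' = e_k + m'$, with $m \in (1-e_j)Ae_j$ and $m' \in (1-e_k)Ae_k$ small.
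\begin{itemize}
\item [(1)] $xA + x'A$ is the range of a plane $f$, and $\ker [f] = \ker [x] \cap \ker [x']$.
\item [(2)] If $x'' = e_j + m''$ lies in $xA + x'A$, with $m'' \in (1-e_j)Ae_j$ small, then $\ker [x] \cap \ker [x'] \subset \ker [x'']$.
\end{itemize}
\end{lemma}

\begin{proof} (1) \ The element $g = 1 + m + m'$ is invertible, and $g e_j = x$, $g e_k = x'$, $g e_l = e_l$. Put $d = e_j + e_k$ and $f = g d g^{-1}$. Theorem \ref{uniq} (3), applied to the conjugate of our frame by $g$, shows that $[x][f] = [x]$ and $[x'][f] = [x']$. This gives one inclusion. Conversely, let $y \in \ker [x] \cap \ker [x']$, and write $[f] y = g v$ with $v \in dA$. Then $[x] g v = [x'] g v = 0$, so
$$(e_j [x] + e_k [x']) \, g \, d \, v = 0 .$$
The element of $dAd$ multiplying $v$ here is close to $dGd$, hence is invertible in $dAd$. So $v = 0$ and $[f] y = 0$.

(2) \ Both $x''A + x'A$ and $xA + x'A$ are complements of $e_l A$ in $A$, and the first is contained in the second. So they are equal, and we may apply (1) to the pair $x'', x'$.
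\end{proof}

\begin{proposition} \label{sig} Near $0$ the map $\sigma$ agrees with a bounded real linear map on $(1-e_j)Ae_j$, which we also call $\sigma$. It takes $A_{kj}$ into $A_{jk}$, and
\begin{equation} \label{anti}
\sigma(ca) = \sigma(a) \, \sigma(c) , \qquad a \in A_{kj} , \; c \in A_{lk} .
\end{equation}
\end{proposition}

\begin{proof} Let $a \in A_{kj}$, $b \in A_{lj}$ and $c \in A_{lk}$ be small. We apply Lemma \ref{coll} (2) and (\ref{kern}) twice.

First take $x = e_j + a$, $x' = e_l$, and $x'' = x + x'b = e_j + a + b$. The element $v = e_k - \sigma(a) e_k$ is annihilated on the left by $e_j + \sigma(a)$ and by $e_l$, hence by $e_j + \sigma(a+b)$. That is, $\sigma(a+b) e_k = \sigma(a) e_k$. Symmetrically, $\sigma(a+b) e_l = \sigma(b) e_l$. Setting $a = 0$ in the first equation and $b = 0$ in the second, we find that
$$\sigma(a) \in A_{jk} , \qquad \sigma(b) \in A_{jl} , \qquad \sigma(a+b) = \sigma(a) + \sigma(b) .$$

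Next take $x = e_j + b$, $x' = e_k + c$, and $x'' = x + x'a = e_j + a + (b + ca)$. The element $v = e_l - \sigma(b) - \sigma(c)$ is annihilated by $e_j + \sigma(b)$ and by $e_k + \sigma(c)$, hence by $e_j + \sigma(a) + \sigma(b + ca)$. That is,
\begin{equation} \label{add}
\sigma(b + ca) = \sigma(b) + \sigma(a) \sigma(c) .
\end{equation}
Since $e_k$ is full we may write $e_l = \sum_\nu c_\nu d_\nu$, with $d_\nu \in A_{kl}$ and with $c_\nu \in A_{lk}$ small. Any $b' \in A_{lj}$ equals $\sum_\nu c_\nu (d_\nu b')$. For sufficiently small $b, b' \in A_{lj}$, repeated use of (\ref{add}) gives
$$\sigma(b + b') = \sigma(b) + \sum_\nu \sigma(d_\nu b') \, \sigma(c_\nu) .$$
The case $b = 0$ shows that the last sum is $\sigma(b')$. So $\sigma$ is additive and continuous near $0$ in $A_{lj}$, and therefore agrees there with a bounded real linear map. The same holds on $A_{kj}$, and hence on $(1-e_j)Ae_j = A_{kj} \oplus A_{lj}$. Finally, (\ref{anti}) follows from (\ref{add}) by homogeneity.
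\end{proof}

\begin{corollary} \label{anal} For any line $e$ and any $z \in A$, the function $t \mapsto [\exp(tz) \, e \exp(-tz)]$ is real analytic on $\Rdb$.
\end{corollary}

\begin{proof} As $e$ is arbitrary, it is enough to check this near $t = 0$. Since $[\, \cdot \,]$ depends only on the range, we may suppose that $e = e_1$ for an adapted frame. For $g$ near $1$ we have
\begin{equation} \label{graph}
g e_j g^{-1} \approx e_j + m , \qquad \text{where} \; m = (1 - e_j) g e_j \, (e_j g e_j)^{-1} .
\end{equation}
If $g = \exp(tz)$ then $m$ is real analytic in $t$, and so is $\sigma(m)$. Now use (\ref{form}).
\end{proof}

Nothing so far rules out that $\sigma = 0$. This requires a global argument, which analyticity makes possible.

\begin{lemma} \label{nondeg} The idempotent $e_j$ is a finite sum of elements $\sigma(a) a'$ with $a, a' \in A_{kj}$.
\end{lemma}

\begin{proof} Write $e_j = \sum_\nu d_\nu a_\nu$ with $d_\nu \in A_{jk}$ and $a_\nu \in A_{kj}$. We will show that the element $v = e_j - \sum_\nu \sigma(a_\nu) \sigma(d_\nu)$ of $A_{jj}$ is zero. If $z \in A_{jl}$, then using (\ref{anti}) twice,
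$$\sigma(z) = \sum_\nu \sigma(d_\nu a_\nu z) = \sum_\nu \sigma(a_\nu z) \sigma(d_\nu) = \sigma(z) \sum_\nu \sigma(a_\nu) \sigma(d_\nu) .$$
So $\sigma(z) v = 0$. Trivially $\sigma(z) v = 0$ for $z \in A_{kl}$, and $e_l v = 0$. By (\ref{kern}), the element $y = G^{-1} v$ lies in $\ker [e_l + m]$ for all small $m \in (1-e_l)Ae_l$. In particular $q_l y = 0$.

Fix $a \in A$ and put $T = y a q_l$. Then $q_l T = 0$ and $T^2 = 0$, so
$$x_t = \exp(tT) \, q_l \exp(-tT) = q_l + tT , \qquad t \in \Rdb .$$
By (\ref{graph}) we have $[x_t] y = 0$ for small $t$, and hence for all $t$ by Corollary \ref{anal}. Thus $x_t = [x_t] x_t = [x_t] q_l$ is a contraction for all real $t$. This forces $T = 0$. Since $a$ is arbitrary and $q_l$ is full, $y = 0$.
\end{proof}

\section{A noncommutative Kakutani--Bohnenblust theorem}

\begin{proposition} \label{corner} If $A$ has {\rm (P)} and $p$ is a contractive plane, then $pAp$ is a $C^*$-algebra in the norm of $A$.
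\end{proposition}

\begin{proof} Choose an adapted frame with $p = e_1 + e_2$, and keep the notation of Section \ref{lin}. Put $B = pAp$ and $M = e_3 A p$. For $m \in M$ let
$$\tau(m) = \sigma(m e_1) + \sigma(m e_2) , \qquad \theta(m) = p \, G^{-1} \tau(m) .$$
These are bounded real linear maps from $M$ into $pAe_3$. By Lemma \ref{nondeg}, $p$ is a finite sum of elements $\tau(m) m'$ with $m, m' \in M$. Multiply this sum on the left by $p G^{-1} p$, and on the right by its inverse $pGp$ in $B$. We obtain elements $a_\nu, b_\nu \in M$ with
\begin{equation} \label{unit}
p = \sum_\nu \theta(a_\nu) \, b_\nu .
\end{equation}

For $m \in M$ consider the plane $x_m = p + m$, and put $w_m = p [x_m]$. Then $[x_m] = x_m w_m$ and $w_m x_m = p$, and so
$$w_m x_{m'} = p + w_m e_3 (m' - m) , \qquad m, m' \in M .$$
If $m$ is small, then by (\ref{kern}) the element $G^{-1}(e_3 - \tau(m))$ lies in the kernels of $[e_1 + m e_1]$ and $[e_2 + m e_2]$. By Lemma \ref{coll} (1) it lies in $\ker [x_m]$. Since $G e_3 = e_3$, this says that $w_m e_3 = w_m G^{-1} \tau(m)$. Also $w_m \to p$ as $m \to 0$. Thus for fixed $m, m' \in M$ and real $t \to 0$,
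$$w_{tm} \, x_{tm'} = p - t^2 \, \theta(m) (m - m') + o(t^2) .$$
Let $m_0, m_1, \ldots, m_N \in M$, with $m_0 = m_N = 0$. Then
$$[x_{t m_N}] \cdots [x_{t m_1}] \, [x_{t m_0}] = p - t^2 \sum_{\nu=1}^N \theta(m_\nu)(m_\nu - m_{\nu-1}) + o(t^2) .$$
The left side is a contraction in $B$. So for each state $\varphi$ of $B$,
\begin{equation} \label{poly}
\re \, \varphi \Big( \sum_{\nu=1}^N \theta(m_\nu)(m_\nu - m_{\nu-1}) \Big) \geq 0 .
\end{equation}
The case $N = 2$ gives
\begin{equation} \label{pos}
\re \, \varphi(\theta(m) m) \geq 0 , \qquad m \in M .
\end{equation}
Now inscribe polygons in the ellipse $\gamma(t) = (\cos t - 1) m + (\sin t) m'$. The sums in (\ref{poly}) converge to
$$\int_0^{2 \pi} \theta(\gamma(t)) \, \gamma'(t) \, dt = \pi \, (\theta(m) m' - \theta(m') m) .$$
Since $m$ and $m'$ may be interchanged, we deduce that
\begin{equation} \label{sym}
\re \, \varphi(\theta(m) m') = \re \, \varphi(\theta(m') m) , \qquad m, m' \in M .
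\end{equation}

Write $\theta = \theta_+ + \theta_-$, with $\theta_+$ complex linear and $\theta_-$ conjugate linear, and put
$$S(m, m') = \theta_+(m) m' , \qquad \langle m, m' \rangle = \theta_-(m) m' .$$
Replacing $(m, m')$ by $(im, im')$ changes the sign of the first form and fixes the second. So (\ref{sym}) holds for each of them separately. Replacing $m'$ by $im'$ then shows that $\varphi \circ S$ is a symmetric bilinear form, and that $\varphi(\langle \cdot, \cdot \rangle)$ is a hermitian form. Hence $\langle m, m \rangle \in {\rm Her}(B)$, and by polarization $\langle m, m' \rangle \in {\rm Her}(B) + i \, {\rm Her}(B)$. Multiplying $m$ by unimodular scalars in (\ref{pos}) gives
\begin{equation} \label{dom}
|\varphi(S(m,m))| \leq \varphi(\langle m, m \rangle) , \qquad m \in M .
\end{equation}

With $a_\nu, b_\nu$ as in (\ref{unit}), let $h = \sum_\nu (\langle a_\nu, a_\nu \rangle + \langle b_\nu, b_\nu \rangle)$. Suppose that $\varphi(h) = 0$ for some state $\varphi$. Then the positive semidefinite form $\varphi(\langle \cdot, \cdot \rangle)$ vanishes on the span of the $a_\nu$ and $b_\nu$. By (\ref{dom}) and symmetry so does $\varphi \circ S$. Then (\ref{unit}) gives $\varphi(p) = 0$, which is absurd. So $h$ is invertible in $B$. For any $c \in B$ we have
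$$hc = \sum_\nu (\langle a_\nu, a_\nu c \rangle + \langle b_\nu, b_\nu c \rangle) \in {\rm Her}(B) + i \, {\rm Her}(B) .$$
Since $hB = B$, the Vidav--Palmer theorem completes the proof.
\end{proof}

To compare norms we use the familiar fact that a product of slowly turning projections approximates a partial isometry. This is the parallel transport of the adiabatic theorem \cite{Kato}.

\begin{lemma} \label{zeno} Suppose that $A$ is a $C^*$-algebra in an equivalent norm $\Vert \cdot \Vert_*$. Let $p$ be a projection such that the two norms agree on $pAp$, and such that $\Vert e^{ih} p e^{-ih} \Vert \leq 1$ whenever $h = h^*$. Then the two norms agree on $Ap$.
\end{lemma}

\begin{proof} Fix $h = h^*$ and put $p_t = e^{ith} p e^{-ith}$. As $N \to \infty$,
$$p_1 \, p_{\frac{N-1}{N}} \cdots p_{\frac{1}{N}} \, p_0 = e^{ih} (p e^{-ih/N} p)^N \to e^{ih} p \, e^{-iphp} .$$
So this limit is a contraction. Since $p e^{iphp}$ is a unitary of $pAp$, we get $\Vert e^{ih} p \Vert \leq 1$. Multiplying in the reverse order gives $\Vert p e^{-ih} \Vert \leq 1$. Taking closed convex hulls, $\Vert ap \Vert \leq \Vert a \Vert_*$ and $\Vert pa \Vert \leq \Vert a \Vert_*$ for all $a \in A$. Thus for $x \in Ap$ both $\Vert x \Vert$ and $\Vert x^* \Vert$ are at most $\Vert x \Vert_*$, while $\Vert x \Vert_*^2 = \Vert x^* x \Vert \leq \Vert x^* \Vert \Vert x \Vert$. So $\Vert x \Vert = \Vert x \Vert_*$.
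\end{proof}

\begin{theorem} \label{main} Let $A$ be a unital Banach algebra whose identity is the sum of $n \geq 3$ mutually orthogonal full idempotents. Suppose that every closed right ideal of $A$ has a left cai, or merely that $A$ has {\rm (P)}. Then $A$ has an involution and a norm $\Vert \cdot \Vert_*$ for which it is a $C^*$-algebra, and
$$\Vert a \Vert_* \leq \Vert a \Vert \leq \frac{n}{n-1} \, \Vert a \Vert_* , \qquad a \in A .$$
The projections of this $C^*$-algebra are exactly the contractive idempotents of $A$.
\end{theorem}

\begin{proof} By Lemma \ref{prel} we may assume (P). Grouping the given idempotents yields a frame. So we may fix an adapted frame $(e_1, e_2, e_3)$, and use the notation of Section \ref{lin}.

We first show that $G = 1$. Let $j < k$ and $p = [e_j + e_k]$. By Theorem \ref{uniq} (3), $q_j$ and $q_k$ are contractive idempotents in the $C^*$-algebra $pAp$ of Proposition \ref{corner}. So they are projections there. Since $G$ is lower triangular, $q_j q_k = q_j e_k q_k = 0$. Taking adjoints, $q_k q_j = 0$, and so $e_k G e_j = q_k q_j e_j = 0$. Thus $G = 1$, and $q_j = e_j$ for all $j$. Moreover $e_j + e_k$ is a projection in $pAp$, so is contractive and equals $p$.

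Each of the three corners $(e_j + e_k) A (e_j + e_k)$ is therefore a $C^*$-algebra in which $e_j$ and $e_k$ are projections. Their involutions agree on the overlaps $A_{jj}$, since the norm of a unital $C^*$-algebra determines its involution. They combine to give a conjugate linear map $*$ of period two on $A$, taking each block $e_j A e_k$ onto $e_k A e_j$. For $j \neq k$ and $m \in A_{kj}$, the idempotent $[e_j + m]$ must be the usual range projection
$$(e_j + m)(e_j + m^* m)^{-1}(e_j + m^*) ,$$
computed in the corner. Hence $\sigma(m) = m^*$. The identity $(ab)^* = b^* a^*$ for $a, b$ in blocks now holds by (\ref{anti}) if the blocks are composable and involve three different indices. It holds trivially, or inside one corner, in all other cases. So $*$ is an involution on $A$.

Give $X = A e_1$ the $A_{11}$-valued inner product $x^* y$. We have $x^* x = \sum_j (e_j x)^* (e_j x)$, and the $j$th term is positive of norm $\Vert e_j x \Vert^2$. So $X$ is a Hilbert $C^*$-module, in a norm equivalent to the given one. Left multiplication is a bounded $*$-homomorphism from $A$ into the adjointable operators on $X$. It is bounded below because $e_1$ is full. Let $\Vert a \Vert_*$ be the norm of $a$ as an operator on this module. This is a $C^*$-norm on $A$ equivalent to $\Vert \cdot \Vert$. It agrees with $\Vert \cdot \Vert$ on the three corners, by the uniqueness of $C^*$-norms.

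Let $h = h^*$ and $u_t = e^{ith}$. For small $t$, (\ref{graph}) and (\ref{form}) show that $[u_t e_j u_t^*]$ has the form $x (x^* x)^{-1} x^*$. It is therefore a projection, with the same range as $u_t e_j u_t^*$. So $[u_t e_j u_t^*] = u_t e_j u_t^*$ for small $t$, and hence for all $t$ by Corollary \ref{anal}. Put $p = e_1 + e_2$ and $f = u_1 p u_1^*$. Theorem \ref{uniq} (3) now gives $f [f] = f$. But $f [f] = [f]$, so $f$ is contractive. By Lemma \ref{zeno} the two norms agree on $Ap$, which contains $X$. The module norm of $x \in X$ is thus $\Vert x^* x \Vert^{\frac{1}{2}} = \Vert x \Vert_* = \Vert x \Vert$. It follows that $\Vert a \Vert_* \leq \Vert a \Vert$ for all $a \in A$.

In particular every contractive idempotent is a projection. Conversely, let $r$ be a nonzero projection, and choose $f_\nu \approx r$ with $\Vert f_\nu \Vert \to 1$. Since $f_\nu - r \in rA(1-r)$, we have $\Vert f_\nu \Vert_*^2 = 1 + \Vert f_\nu - r \Vert_*^2$. So $f_\nu \to r$, and $\Vert r \Vert = 1$.

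Finally, let $(d_1, \ldots, d_n)$ be the given $n$-frame. Conjugating it by $(\sum_\nu d_\nu^* d_\nu)^{\frac{1}{2}}$, we may assume that it consists of projections. Each $p_\nu = 1 - d_\nu$ is then a contractive plane, and $p_\nu A p_\nu$ is a $C^*$-algebra in the norm $\Vert \cdot \Vert$ by Proposition \ref{corner}. The identity map from this onto $(p_\nu A p_\nu, \Vert \cdot \Vert_*)$ is a unital contraction, so it preserves hermitian elements. It is thus a $*$-isomorphism, and is isometric. By Lemma \ref{zeno}, $\Vert a p_\nu \Vert \leq \Vert a \Vert_*$ for all $a \in A$. Since $\sum_\nu a p_\nu = (n-1) a$, we obtain $(n-1) \Vert a \Vert \leq n \Vert a \Vert_*$.
\end{proof}

The following applies to every unital Banach algebra, with or without idempotents.

\begin{corollary} \label{char} A unital Banach algebra $B$ is a $C^*$-algebra, in its given norm, iff $M_3(B)$ has a unital Banach algebra norm such that $\Vert {\rm diag}(b,0,0) \Vert = \Vert b \Vert$ for $b \in B$, and such that every closed right ideal has a left cai.
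\end{corollary}

\begin{proof} One direction is Segal's theorem. For the other, the diagonal matrix units form a frame $(e_1, e_2, e_3)$ in $A = M_3(B)$, with $e_1$ contractive. Put $p = [e_1 + e_2]$. Then $e_1$ is a projection in the $C^*$-algebra $pAp$, and $B \cong e_1 A e_1$ is a corner of it.
\end{proof}

Recall that $A$ is {\em properly infinite} if it contains elements $s_1, s_2, t_1, t_2$ with $t_j s_k = \delta_{jk} 1$ for $j, k \in \{1, 2\}$.

\begin{corollary} \label{simple} Let $A$ be a unital Banach algebra in which every closed right ideal has a left cai.
\begin{itemize}
\item [(1)] If $A$ is simple and contains three nonzero orthogonal idempotents, then $A$ is isomorphic to a $C^*$-algebra.
\item [(2)] If $A$ is properly infinite, or if $A$ is simple and contains arbitrarily large families of nonzero orthogonal idempotents, then $A$ is a $C^*$-algebra in its given norm.
\end{itemize}
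\end{corollary}

\begin{proof} In a simple algebra all nonzero idempotents are full. In a properly infinite algebra the idempotents $s_2^\nu s_1 t_1 t_2^\nu$, for $\nu \geq 0$, are full and orthogonal. Any $n$ orthogonal full idempotents give an $n$-frame, on adding the complement of their sum to one of them. Now apply Theorem \ref{main}, letting $n \to \infty$ in (2).
\end{proof}

\begin{corollary} \label{dual} Let $A$ be a unital Banach algebra with a frame. Suppose that $A$ is a dual Banach space with separately weak* continuous product, and that every weak* closed right ideal is generated by a contractive idempotent. Then $(A, \Vert \cdot \Vert_*)$ is a $W^*$-algebra, with the same weak* topology.
\end{corollary}

\begin{proof} The range of an idempotent is weak* closed, so $A$ has (P). By the proof of Theorem \ref{main}, $\Vert a \Vert_* \leq 1$ iff $\Vert ax \Vert \leq \Vert x \Vert$ for all $x \in X$. This condition is weak* closed. So $\Vert \cdot \Vert_*$ is a dual norm, and Sakai's theorem applies.
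\end{proof}

{\bf Remarks.} 1) \ Let $A = B(E)$ with $\dim E = n < \infty$. Any $C^*$-norm on $A$ is the operator norm for some Hilbert norm $| \cdot |$ on $E$. If it is dominated by the norm of $A$, then considering rank one operators gives $|x| \, |\psi| \leq \Vert x \Vert \Vert \psi \Vert$ for $x \in E$ and $\psi \in E^*$. This forces the two norms on $E$ to be proportional. So Theorem \ref{main} contains Bohnenblust's theorem. It also follows that Theorem \ref{main} fails for $n = 2$, since every subspace of any two dimensional space is contractively complemented. We do not know whether $A$ must still be isomorphic to a $C^*$-algebra when $n = 2$.

\smallskip

2) \ The constant $\frac{n}{n-1}$ is sharp. Let $\Sigma \subset M_n$ consist of the singular contractions and the unimodular scalars. This is a compact semigroup, and its convex hull is the unit ball of a unital algebra norm on $M_n$. All the usual projections are contractive in this norm. So all right ideals are r-ideals, and $\Vert \cdot \Vert_*$ must be the usual norm. If $u$ is a unitary of trace zero, then $|{\rm tr}(u^* x)| \leq n-1$ for $x \in \Sigma$. Hence $u$ has norm at least $\frac{n}{n-1}$.

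\smallskip

3) \ One cannot replace `contractive' by `bounded', even with a uniform bound. Choi, Farah and Ozawa \cite[Theorem 1]{CFO} construct a unital operator algebra $B$, not isomorphic to a $C^*$-algebra, which is an increasing union of subalgebras that are uniformly similar to $C^*$-algebras. Each finite subset of $M_3(B)$ lies in the matrices over one of these subalgebras. So the closed right ideals of $M_3(B)$ have uniformly bounded left approximate identities. But $M_3(B)$ is not isomorphic to a $C^*$-algebra, since its corner $B$ is not.

\section{Operator algebras in which every right ideal is an r-ideal}

In this section $A$ is an operator algebra, not necessarily unital. It is independent of Sections 2--4. Let $B$ be a $C^*$-algebra generated by $A$, and regard $B^{**}$ as a von Neumann algebra on a Hilbert space $H$. We write $A^1 = A + \Cdb I_H$, $M = A^{\perp \perp}$, and $\Delta = M \cap M^*$. The last is a weak* closed $*$-subalgebra of $B^{**}$.

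If $J$ is an r-ideal then $J^{\perp \perp} = pM$ for a projection $p \in J^{\perp \perp}$, the {\em support} of $J$. It is the projection onto the closed span of $JH$. By \cite[Section 2, especially Theorem 2.4]{BHN}, $pMp \cap A$ is weak* dense in $pMp$. We will also use the noncommutative Lusin theorem \cite[Theorem 2.7.3]{Ped}, in the following form. If $D$ is a weak* dense $C^*$-subalgebra of a von Neumann algebra $N$ on $K$, and if $x \in N$, $\xi \in K$ and $\epsilon > 0$, then there are $d \in D$ and a projection $r \in N$ with $rx = rd$ and $\Vert \xi - r \xi \Vert < \epsilon$.

The first lemma is a variant of the standard device of recovering an adjoint from the projection onto a graph.

\begin{lemma} \label{off} Suppose that every closed right ideal of $A$ is an r-ideal. If $p$ is the support of one of them, then $(1-p) M p \subset \Delta$.
\end{lemma}

\begin{proof} Let $p$ be the support of $J$, let $a \in A$, and put $g = 1 + ta$ for small real $t$. Then $gJ$ is a closed right ideal of $A$. Its support is the projection onto $gpH$, namely $p_t = gp \, (p g^* g p)^{-1} \, p g^*$. So $\Delta$ contains $(1-p) p_t p = t (1-p) a p + O(t^2)$. Hence it contains $(1-p) A p$, and its weak* closure.
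\end{proof}

\begin{theorem} \label{nil} Suppose that every closed right ideal of an operator algebra $A$ is an r-ideal. Then the closed two-sided ideal generated by any set of square-zero elements of $A$ is selfadjoint.
\end{theorem}

\begin{proof} A closed span of selfadjoint ideals is selfadjoint. So it suffices to consider the closed ideal $I$ generated by one element $x$ with $x^2 = 0$. Let $w$ be the support of $I$, and let $p$ be the support of $J = \overline{x A^1}$. Then $pH = \overline{xH}$, so $xp = 0$.

We first show that $Mw \subset \Delta$. Put $E = (1-p) M p$, and let $N$ be the weak* closed span of $E^* E$. By Lemma \ref{off}, $N$ is a selfadjoint right ideal of $pMp$. Let $s \leq p$ be its identity. Then $E(p-s) = 0$, and so for $a \in A^1$,
$$x a (p-s) = x (1-p) a (p-s) = 0 .$$
Thus $J(p-s) = 0$. Since $p \in J^{\perp \perp}$ we get $s = p$. Hence $pMp = N$, and $Mp = N + E \subset \Delta$. The weak* closed span of $(Mp)(Mp)^*$ is therefore a selfadjoint left ideal of $M$. Its identity is the projection onto the closed span of $MpH$, which is $w$. So $Mw \subset \Delta$.

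It follows that $wMw$ is a von Neumann algebra on $wH$. Since $B \cap M = A$, the algebra $D = wMw \cap A$ equals $wMw \cap B$. So it is a $C^*$-algebra. It is weak* dense in $wMw$, and is contained in $wM \cap A = I$. We will show that $I = D$.

Let $a \in I$, $\eta \in H$ and $\epsilon > 0$, and put $\xi = a(1-w) \eta \in wH$. By the Lusin theorem there are $d \in D$ and a projection $r \in wMw$ with $r a w = r d$ and $\Vert \xi - r \xi \Vert < \epsilon$. Put $b = a - d \in I$. Then $r b w = 0$, and so $r b I = 0$. The right ideal $\overline{b A^1}$ has a left cai, whence
$$b \in \overline{b A^1 b} \subset \overline{b I} .$$
Therefore $rb = 0$, and $r \xi = r d (1-w) \eta = 0$. So $\Vert \xi \Vert < \epsilon$. We conclude that $a = aw = waw$, that is, $a \in D$.
\end{proof}

By a {\em domain} we mean an algebra, possibly noncommutative, in which $xy = 0$ implies $x = 0$ or $y = 0$.

\begin{corollary} \label{tops} Suppose that every closed right ideal of an operator algebra $A$ is an r-ideal. Then $A$ is a $C^*$-algebra in each of the following cases:
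\begin{itemize}
\item [(1)] $A$ has no nontrivial closed two-sided ideals, and is not a domain.
\item [(2)] $A = M_2(C)$ for an approximately unital operator algebra $C$.
\end{itemize}
\end{corollary}

\begin{proof} (1) \ Let $xy = 0$ with $x, y \neq 0$. Every element of $y A^1 x$ has square zero. If all of these were zero then, since $x$ and $y$ each generate $A$ as a closed ideal, the product on $A$ would be zero. This is impossible since $A$ has a left cai. So Theorem \ref{nil} applies.

(2) \ The two off-diagonal corners generate $A$ as a closed ideal.
\end{proof}

The maximality argument in our last proof is modeled on Ransford's proof of the Bishop--Stone--Weierstrass theorem \cite{Ran}.

\begin{theorem} \label{abs} An operator algebra $A$ is a $C^*$-algebra iff both of the following hold:
\begin{itemize}
\item [(i)] Every closed right ideal has a left cai, and every closed left ideal has a right cai.
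\item [(ii)] If $I$ is a closed two-sided ideal and $A/I$ is a domain, then $\dim A/I \leq 1$.
\end{itemize}
\end{theorem}

\begin{proof} A $C^*$-algebra satisfies (i). It satisfies (ii) because a $C^*$-algebra of dimension greater than one has zero divisors, by the functional calculus.

Assume (i) and (ii). If $I$ is a closed two-sided ideal, then by (i) its support $z_I$ is a two-sided identity for the ideal $I^{\perp \perp}$ of $M$. So $z_I$ is central in $M$, and hence in $B^{**}$. Also $A/I \cong A(1 - z_I)$ isometrically. The closed ideal $I_B$ of $B$ generated by $I$ has weak* closure $B^{**} z_I$. Fix $a \in A$, and put $\delta(I) = \dist(a^*, A + I_B)$. By the Hahn--Banach theorem,
$$\delta(I) = \dist(a^*, M + B^{**} z_I) = \dist(a^*(1 - z_I), M(1 - z_I)) .$$
So for closed ideals $I \subset K$,
\begin{equation} \label{max}
\delta(I) = \max \{ \delta(K) , \; \dist(a^* (z_K - z_I), M (z_K - z_I)) \} .
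\end{equation}

Suppose that $a^* \notin A$, so that $\delta(0) > 0$. By its definition, $\delta$ takes the closed union of a chain of ideals to the infimum of its values on the chain. By Zorn's lemma there is a closed ideal $I$ maximal subject to $\delta(I) = \delta(0)$.

The closed right ideals of $A/I$ are images of closed right ideals of $A$, so are r-ideals. Suppose that $A/I$ had a nonzero square-zero element. By Theorem \ref{nil} there would be a closed ideal $K$ strictly containing $I$, with $K(1 - z_I)$ selfadjoint. Its weak* closure $M(z_K - z_I)$ would be selfadjoint too, and (\ref{max}) would give $\delta(K) = \delta(I)$. This contradicts maximality.

Next suppose that $x, y \in A \setminus I$ and $xy \in I$. By the last paragraph $y A^1 x \subset I$. Let $K$ and $L$ be the closed ideals generated by $I$ together with $y$ and $x$ respectively. Then $KL \subset I$, so $z_K z_L = z_I$, and $z_K - z_I \leq 1 - z_L$. By (\ref{max}), $\delta(I) \leq \max \{ \delta(K), \delta(L) \}$. This again contradicts maximality.

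Thus $A/I$ is a domain. By (ii), $M(1 - z_I)$ has dimension at most one, so it is spanned by the projection $z_A - z_I$. Hence $\delta(I) = 0$, a contradiction.
\end{proof}

{\bf Remark.} The condition on left ideals in (i) was used only for two-sided ideals. Since (i) passes to quotients, the theorem shows that any operator algebra satisfying (i), other than a $C^*$-algebra, has a quotient which satisfies (i) and is a domain of dimension greater than one. A commutative approximately unital operator algebra of dimension greater than one, with no nontrivial closed ideals, would be such a domain. So the case excluded by (ii) contains the closed ideal problem for these algebras (see \cite{BRI}), on which our methods say nothing.

\end{document}
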